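\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,palatino}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{RefTheorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bT}{{}^bT}
\newcommand{\red}{/\!/}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Quantization of log symplectic manifolds]{On geometric quantization of log symplectic manifolds with arbitrary modular weights}
\author{Claude}
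\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that quantization commutes with reduction for every compact oriented log symplectic manifold with a prequantized Hamiltonian action of a compact connected Lie group. The divisor may have arbitrary normal crossings, the moment map need not be proper, and the level need not be regular. It follows that the formal geometric quantization is finite dimensional whatever the modular weights. The results extend to poles of odd order.
\end{abstract}
\maketitle

\section{Introduction}

Let a compact connected Lie group $G$ act in a Hamiltonian way on a compact prequantized symplectic manifold $M$. The quantization $Q(M)$ is the equivariant index of a Dirac operator, and its invariant part is the quantization of the reduced space \cite{MS}:
\begin{equation}\label{QR}
Q(M)^G=Q(M\red G).
\end{equation}
Read from right to left, this formula assigns a ``formal'' quantization to spaces on which no Fredholm operator is given \cite{Wei}.

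Guillemin, Miranda and Weitsman \cite{GMW} applied this idea to compact oriented $b$-symplectic manifolds, whose symplectic form has a simple pole along a smooth hypersurface $Z$. They proved that the formal quantization is finite dimensional when $G$ is a torus and the modular weights are nonzero, and conjectured that it is an index. Braverman, Loizides and Song \cite{BLS} proved the conjecture, for any $G$. Lin, Loizides, Sjamaar and Song \cite{LLSS} allowed $Z$ to be a union of transverse hypersurfaces with global defining functions, and proved (\ref{QR}) when the moment map is proper. Most recently Haj Saeedi Sadegh \cite{Sad} treated poles of higher order. His theorem assumes a free action on the zero level, a parity condition, and a convexity condition on the modular weights which, for simple poles, is equivalent to properness.

Properness is a serious restriction, because it is lost on taking products. If $M$ is one of the manifolds of \cite{GMW} and $M^-$ is its opposite, the zero level in $M\times M^-$ contains the diagonal of $M-Z$ and runs off to the corner $Z\times Z$. So the identity that defines the formal quantization,
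\begin{equation}\label{func}
(Q(M)\otimes Q(N))^G=Q((M\times N)\red G),
\end{equation}
has had no meaning for a general pair of $b$-symplectic manifolds.

In this paper we remove the hypothesis. We show that a regular reduced space of any compact oriented log symplectic manifold can be compactified to a log symplectic orbifold, and that (\ref{QR}) and (\ref{func}) then hold. They also hold at singular levels, after a desingularization. Nothing is assumed about the modular weights, and $Z$ may cross itself and need not have defining functions. In particular the formal quantization is always finite dimensional (Theorem \ref{main}). The same is true for poles of odd order, in the setting of \cite{Sad} (Theorem \ref{odd}). Finite dimensionality can fail for poles of even order and for nonorientable manifolds.

The main step is a real blow-up of the corners of $Z$. It changes neither $M-Z$ nor $Q(M)$, and finitely many such blow-ups make the moment map proper. Ordinary blow-ups would not serve, since they can destroy orientability. Ours is modeled on the balanced stellar subdivision of Izmestiev, Klee and Novik \cite{IKN}. The use of subdivisions to resolve level sets at corners goes back to toric geometry and to Kottke and Melrose \cite{KM}, and the gluing by colors is that of Davis and Januszkiewicz \cite{DJ}. Once the moment map is proper we follow \cite{LLSS} in using nonabelian localization, which we take from Paradan and Vergne \cite{PV1,PV2}.

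\section{Log symplectic manifolds}

Let $M$ be a compact oriented manifold without boundary. A closed subset $Z\subset M$ is a {\em normal crossing divisor} if near each of its points it is given, in coordinates centered at that point, by $x_1\cdots x_n=0$. The local hypersurfaces $\{x_l=0\}$ are its {\em branches}. They need not assemble into embedded or two-sided hypersurfaces.

The vector fields tangent to all branches are the sections of a vector bundle $\bT M$. The sections of $\wedge\,\bT^*M$, called {\em log forms}, are locally generated by the smooth forms and the $dx_l/x_l$. A {\em log symplectic form} is a closed nondegenerate log $2$-form $\omega$. When $Z$ is smooth these are the $b$-symplectic forms of \cite{GMP}. We will use the following facts.

\begin{enumerate}
\item The anchor $\bT M\to TM$ is an isomorphism off $Z$. At a point of $Z$ its kernel has the basis $x_l\,\partial/\partial x_l$, and its cokernel is the sum of the normal lines to the branches.
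\item We always give $M-Z$ the orientation of $M$. It differs from the symplectic orientation by a sign, which changes across each branch.
\item A log form defines a current, its principal value, in which $dx_l/x_l$ is read as $d\log|x_l|$. We denote the two by the same letter. The wave front set of this current is conormal to the intersections of branches. Taking principal values commutes with $d$ and with contraction by sections of $\bT M$. It also commutes with restriction to a submanifold {\em transverse to $Z$}, meaning transverse to every intersection of branches.
\item A product of log symplectic manifolds is log symplectic.
\end{enumerate}

\section{Group actions}

Let $G$ be a compact connected Lie group with maximal torus $T$, and let $\fz$ be the center of $\fg$. We identify $\fg$ with $\fg^*$ by an invariant inner product, write $\xi_M$ for the vector field generating $\exp s\xi$, and suppress factors of $2\pi$. An action of $G$ preserving $Z$ and $\omega$ is {\em Hamiltonian} if it is given with an equivariant map $\mu:M-Z\to\fg^*$ such that $\iota(\xi_M)\omega=d\mu^\xi$ and, near each point of $M$,
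\begin{equation}\label{mu}
\mu=\bar\mu+\sum_l v_l\log|x_l|
\end{equation}
with $\bar\mu$ smooth and $v_l$ constant. The vector $v_l$ is the {\em modular weight} of the branch. It is equivariant and locally constant along the branch, so it lies in $\fz$. Hence the component $\mu_{ss}$ of $\mu$ in $[\fg,\fg]$ is smooth on $M$, and by equivariance and continuity
\begin{equation}\label{kks}
\omega(\xi_M,\eta_M)=\langle\mu_{ss},[\xi,\eta]\rangle\quad\text{on all of }M.
\end{equation}

\begin{Lemma}\label{stab}
Let $\xi$ lie in the stabilizer $\fg_m$ of $m\in M$. Then $\xi$ acts trivially on the kernel and cokernel of the anchor at $m$, and the zero set of $\xi_M$ is transverse to $Z$. Moreover $v_l(\xi)=0$ for every branch through $m$, so that $\mu^\xi$ is smooth near $m$.
\end{Lemma}

\begin{proof}
The flow of $\xi$ preserves each branch through $m$. It fixes the vectors $x_l\,\partial/\partial x_l$ at $m$, and by compactness it acts trivially on the real normal lines. This gives the first two statements. It also shows that $\xi_M$ vanishes at $m$ as a section of $\bT M$, so $v_l(\xi)=\omega(\xi_M,x_l\,\partial/\partial x_l)(m)=0$.
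\end{proof}

We turn to prequantization. The current $\Omega=\omega+\mu$ is closed for $d_G=d-\iota(\xi_M)$. By Hodge theory $\omega=\gamma+d\theta$, with $\gamma$ a smooth invariant form and $\theta$ an invariant current whose wave front set lies in that of $\omega$. Then $\Omega-d_G\theta=\gamma+\psi$, where $\psi^\xi=\mu^\xi+\theta(\xi_M)$ is smooth because $d\psi^\xi=\iota(\xi_M)\gamma$. So $\Omega$ defines a class
$$[\omega]_G=[\gamma+\psi]\in H^2_G(M;\R).$$
This class is compatible with restriction to invariant submanifolds transverse to $Z$. It is the equivariant form of the Mazzeo--Melrose class used in \cite{GMW,LLSS}. For every smooth representative $\gamma+\psi$ we have
\begin{equation}\label{wt}
\psi^\xi(m)=\mu^\xi(m)\qquad(m\in M,\ \xi\in\fg_m).
\end{equation}
Indeed, this holds off $Z$, where $\theta$ is smooth, and extends to $Z$ by Lemma \ref{stab} and continuity.

Give $\bT M$ an invariant complex structure compatible with $\omega$.

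\begin{Definition}\label{preq}
A {\em prequantization} of $M$ is an equivariant $\Spinc$ structure $S$ on the oriented manifold $M$ such that, in real cohomology,
$$c_1^G(\det S)=2[\omega]_G+c_1^G(\bT M).$$
We write $Q(M)=\ind(S)$ for the index of its Dirac operator, a finite dimensional virtual $G$-module.
\end{Definition}

If $Z$ has global defining functions, as it does when it is smooth, then $M$ has a $\Spinc$ structure with determinant $\det\bT M$ \cite{BLS,LLSS}. Twisting this structure identifies prequantizations with equivariant line bundles $L$ satisfying $c_1^G(L)=[\omega]_G$, and $Q(M)$ is then the quantization defined in those papers. In general, a product of prequantizations is a prequantization, and $Q(M\times N)=Q(M)\otimes Q(N)$.

\section{Formal geometric quantization}

\subsection{Compact $\Spinc$ manifolds}
Let $X$ be a compact even dimensional $G$-manifold with an equivariant $\Spinc$ structure $S$. Let $\psi$ be a moment map for an invariant closed $2$-form on $X$, which may be degenerate. If $0$ is a regular value of $\psi$, then $G$ acts locally freely on $P=\psi^{-1}(0)$, and $TX|_P$ is the sum of $\fg\oplus\fg^*\cong\fg_{\mathbb C}$ and the pullback of $T(P/G)$. Dividing $S|_P$ by $\wedge\fg_{\mathbb C}$ gives a $\Spinc$ structure $S_0$ on the orbifold $P/G$, whose determinant pulls back to $\det S|_P$. Here $\fg\oplus\fg^*$ is oriented as it is in symplectic reduction.

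If $\beta\in\fg$ acts on a real vector space $W$, write $\tr^+(W,\beta)$ for the sum of the positive eigenvalues of $-i\beta$ on $W\otimes\mathbb C$.

\begin{RefTheorem}[\cite{PV1,PV2}]\label{PV}
Let $0$ be a regular value of $\psi$. Suppose that whenever $\beta=\psi(x)$ is a nonzero element of $\fg_x$, the weight $w$ of $\beta$ on $\det S_x$ satisfies
\begin{equation}\label{crit}
\tfrac12 w+\tfrac12\tr^+(T_xX,\beta)-\tr^+(\fg,\beta)>0.
\end{equation}
Then $\ind(S)^G=\ind(S_0)$.
\end{RefTheorem}

This is the following consequence of the localization formula of \cite[\S 8]{PV1}. That formula writes $\ind(S)$ as a sum over the finitely many orbits $G\beta$ with $\beta=\psi(x)\in\fg_x$. The invariant part of the term $\beta=0$ is $\ind(S_0)$. A term with $\beta\neq0$ is induced from an index on the zero set of $\beta_X$, with coefficients in a bundle on which the least weight of $\beta$ is the left side of (\ref{crit}). Such a term has no invariants; see the proof of \cite[Proposition 4.17]{PV2}.

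\subsection{Coherent modular weights}\label{cohsec}
Now let $M$ be a prequantized Hamiltonian log symplectic manifold, and fix a basis $\xi_1,\xi_2,\dots$ of $\fz$. We call the modular weights {\em coherent} if, for each $j$, no two branches through a common point have $v_l(\xi_j)>0>v_{l'}(\xi_j)$. Suppose that this is the case.

The map $\mu$ extends smoothly to the complement $M^\circ$ of the branches of nonzero weight. At a point outside $M^\circ$ some $v_l(\xi_j)$ is nonzero, and by coherence the logarithms in $\mu^{\xi_j}$ cannot cancel. So $|\mu|$ tends to infinity there. Thus $\mu$ is proper on $M^\circ$, and its zero level $P\subset M^\circ$ is compact.

Suppose first that $G$ acts locally freely on $P$. Then $\fg$ is an isotropic subbundle of $\bT M|_P$, so $d\mu$ is surjective on $\bT M|_P$. Since $d\mu$ factors through the anchor, $P$ is a submanifold transverse to $Z$. Its log tangent bundle is the symplectic orthogonal of $\fg$. Hence $\omega$ descends to a log symplectic form $\omega_0$ on the compact orbifold $P/G$, and $\bT M|_P$ is the sum of $\fg_{\mathbb C}$ and the pullback of $\bT(P/G)$. By transversality $[\omega]_G$ restricts to $[\omega_0]\in H^2_G(P;\R)=H^2(P/G;\R)$. It follows that $S_0$ is a prequantization of $P/G$, and we set
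\begin{equation}\label{regdef}
M\red G=P/G,\qquad Q(M\red G)=\ind(S_0).
\end{equation}

At a singular level one usually shifts to a nearby regular level in the image of the moment map \cite{MS}. Here different components of $M-Z$ may require opposite shifts (Example \ref{shift}). We therefore use an auxiliary manifold that shifts in all directions at once.

Let $V$ be the sum of a faithful unitary $G$-module and its dual, and let $\mathcal O_\lambda$ be the coadjoint orbit through a regular element $\lambda\in\ft$ with $|\lambda|\le1$. Put
$$F=\mathbb P(V)^r\times\mathcal O_\lambda,$$
with its standard K\"ahler form $\omega_F$ and moment map $\nu$. Let $d_0=\frac12\dim G/T$. We fix $r$ as in the following lemma.

\begin{Lemma}\label{aux}
For $r$ large, and for all $\lambda$, the following holds. If $\beta\ne0$ fixes $z\in F$ and $\nu^\beta(z)\ge0$, then $\beta$ has more than $d_0$ positive weights on $T_zF$.
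\end{Lemma}

\begin{proof}
By the choice of $V$ there are constants $c,C>0$ such that the $\beta$-component of the moment map of $\mathbb P(V)$ has minimum at most $-c|\beta|$ and maximum at most $C|\beta|$. A fixed point of $\beta$ in $\mathbb P(V)$ with no positive weight is a minimum. So if there are at most $d_0$ positive weights at $z$, then $\nu^\beta(z)\le(-(r-d_0)c+d_0C+1)|\beta|$. This is negative for large $r$.
\end{proof}

Give $M\times F$ the form $\omega+\epsilon\omega_F$ and the moment map $\mu+\epsilon\nu$. Its modular weights are coherent. For $x=(m,z)$ let $a(x)$ and $a'(x)$ be the orthogonal projections of $\mu(m)$ and $\nu(z)$ to $\ft_x=\ft\cap\fg_x$. The first is defined by Lemma \ref{stab}. Only finitely many subalgebras $\fh=\ft_x$ occur, and by (\ref{wt}) the projections to $\fh$ are locally constant on the compact fixed set of $\fh$. So $a$ and $a'$ take finitely many values.

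Each $a'(x)$ is the sum of one of finitely many vectors independent of $\lambda$ and the projection to $\ft_x$ of a Weyl conjugate of $\lambda$. Choosing $\lambda$ outside finitely many proper affine subspaces, and then $\epsilon>0$ small, we arrange that
\begin{equation}\label{gen}
a'(x)\neq0\ \text{ if }\ \ft_x\ne0,\qquad \epsilon|a'(x)|<|a(x)|\ \text{ if }\ a(x)\ne0 .
\end{equation}
Then $a(x)+\epsilon a'(x)\ne0$ whenever $\ft_x\neq0$. Since every element of $\fg$ is conjugate into $\ft$, the action on the zero level of $\mu+\epsilon\nu$ is locally free. The quotient $(M\times F)\red G$ is therefore a compact log symplectic orbifold. Let $S_F$ be the untwisted $\Spinc$ structure of the complex manifold $F$, and set
\begin{equation}\label{singdef}
Q(M\red G)=\ind\big((S\boxtimes S_F)_0\big).
\end{equation}
For small $\epsilon$ this involves only an arbitrarily small neighborhood of $P$.

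\subsection{Arbitrary modular weights}
In the next section we construct a blow-up operation and prove the following.

\begin{Proposition}\label{model}
Let $M$ be a compact oriented log symplectic manifold with a prequantized Hamiltonian $G$-action. Finitely many blow-ups turn $(M,Z)$ into a manifold $(M',Z')$ of the same kind such that
\begin{enumerate}
\item $M'-Z'=M-Z$, with the same orientation, action, form and moment map;
\item $Q(M')=Q(M)$;
\item the modular weights of $M'$ are coherent.
\end{enumerate}
\end{Proposition}

\begin{Definition}\label{formal}
We put $M\red G=M'\red G$, and define $Q(M\red G)$ by applying (\ref{regdef}) or (\ref{singdef}) to $M'$. For a dominant weight $\alpha$ let $V_\alpha$ be the irreducible module of highest weight $\alpha$, and put $M\red_\alpha G=(M\times\mathcal O_\alpha^-)\red G$. The {\em formal geometric quantization} of $M$ is
$$\bigoplus_\alpha Q(M\red_\alpha G)\,V_\alpha .$$
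\end{Definition}

The compactification $M\red G$ may depend on the blow-ups, but we will see that its quantization does not. If $\mu$ is already proper on $M^\circ$, the blow-ups take place away from the zero level, and we recover the reduced spaces of \cite{GMW,BLS,LLSS}.

\section{Symmetry properties and blow-ups}

\subsection{A normal form}
Let $Y\subset M$ be an invariant submanifold that is locally the intersection of $n$ branches. The other branches cut out a normal crossing divisor $Z_Y$ in $Y$. The normal bundle $\pi:\mathcal N\to Y$ is locally a sum of $n$ lines. Choose an invariant metric in which these lines are orthogonal. Then $\mathcal N$ has fiber coordinates $x_1,\dots,x_n$, defined up to signed permutations. So $\mathcal N$ is flat, and each $\xi_{\mathcal N}$ is the flat lift of $\xi_Y$. Put $t_l=\log|x_l|$.

The next lemma extends the collar theorem of \cite{GMP} to corners.

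\begin{Lemma}\label{nf}
Near any compact invariant subset of $Y$ there is an equivariant identification of $M$ with $\mathcal N$ under which $Z=\{x_1\cdots x_n=0\}\cup\pi^{-1}(Z_Y)$ and
\begin{equation}\label{nfeq}
\begin{split}
\omega&=\pi^*\omega_Y+\sum_l dt_l\wedge\pi^*\alpha_l+\tfrac12\sum_{l,l'}c_{ll'}\,dt_l\wedge dt_{l'},\\
\mu&=\pi^*\mu_Y+\sum_l t_lv_l .
\end{split}
\end{equation}
Here $\omega_Y$ and the $\alpha_l$ are closed log forms on $Y$, the matrix $(c_{ll'})$ is skew and locally constant, and $\alpha_l(\xi_Y)=-v_l(\xi)$.
\end{Lemma}

\begin{proof}
Patch the local vector fields $\sum x_l\,\partial/\partial x_l$ of normal crossing charts, and average over $G$. The result is an invariant vector field $R$ that is tangent to all branches, vanishes on $Y$, and has the Euler field of $\mathcal N$ as its linear part. There is a unique germ of tubular neighborhood carrying the Euler field to $R$ \cite{BLM}, and by uniqueness it is equivariant. In it each branch is invariant under the scalings $h_s$, $0\le s\le1$, of the fibers. So each branch is a vector subbundle over its intersection with $Y$, which gives the description of $Z$.

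The limit $\hat\omega=\lim_{s\to0}h_s^*\omega$ is obtained by setting $x=0$ in the coefficients of the log form $\omega$. It has the shape (\ref{nfeq}), and its closedness gives the stated properties of $\omega_Y$, $\alpha_l$ and $c_{ll'}$. It agrees with $\omega$ along $Y$, and $\omega-\hat\omega$ is the differential of
$$\int_0^1h_s^*\,\iota(R)(\omega-\hat\omega)\,\frac{ds}{s},$$
an invariant log $1$-form vanishing along $Y$. Moser's method for the segment from $\hat\omega$ to $\omega$ yields invariant sections of $\bT M$ vanishing along $Y$. Their flow fixes $Y$, preserves $Z$, and identifies $\omega$ with $\hat\omega$.

Finally $\partial\mu^\xi/\partial t_l=\hat\omega(\xi_{\mathcal N},\partial/\partial t_l)=-\alpha_l(\xi_Y)$ is independent of $x$. By (\ref{mu}) it equals $v_l(\xi)$. So $\mu-\sum t_lv_l$, which is smooth in $x$, is independent of $x$.
\end{proof}

\subsection{The local model}\label{local}
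Let $e_1,\dots,e_n$ be the standard basis of $\R^n$ and $C$ the closed positive orthant. Let $\ell$ be a linear form that is positive on $p\ge1$ of the $e_l$ and negative on the other $q\ge1$. Put $u_l=e_l/|\ell(e_l)|$, and define $b=\sum b_lu_l$ by
$$b_l=2q+1/p\ \text{ if }\ \ell(e_l)>0,\qquad b_l=2p\ \text{ if }\ \ell(e_l)<0.$$
Then $b_l>1$ and $\ell(b)=1$. The vectors $e_l'=b-u_l$ lie in the interior of $C$, and
\begin{equation}\label{newwt}
\ell(e_l')=0\ \text{ if }\ \ell(e_l)>0,\qquad \ell(e_l')=2\ \text{ if }\ \ell(e_l)<0 .
\end{equation}
For $J\subset\{1,\dots,n\}$ put $e_l^J=e_l'$ if $l\in J$ and $e_l^J=e_l$ otherwise. Let $\sigma_J$ be the cone spanned by $e_1^J,\dots,e_n^J$.

\begin{Lemma}\label{fan}
The cones $\sigma_J$ with $J\neq\emptyset$ are the maximal cones of a simplicial fan with support $C$. The proper faces of $C$ belong to this fan.
\end{Lemma}

\begin{proof}
Let $z=\sum z_lu_l\in C$. Suppose that $z=\sum_{l\in J}y_le_l'+\sum_{l\notin J}y_lu_l$ with $y_l\ge0$, and put $s=\sum_{l\in J}y_l$. Then $z_l-sb_l$ equals $-y_l$ for $l\in J$ and $y_l$ for $l\notin J$. So $s$ determines the nonzero terms of the expression, and
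$$s=g(s):=\sum_l\max(sb_l-z_l,0).$$
Conversely, every solution $s\ge0$ of this equation gives such an expression.

If some $z_l$ vanishes, then $g(s)>s$ for $s>0$. So $s=0$, and we may take $J=\{l\}$. If all $z_l$ are positive, then $s=0$ forces $J=\emptyset$. In this case $g$ vanishes for small $s$ and has slope greater than $1$ wherever it is positive, so there is exactly one solution $s>0$. Thus each $z\in C$ has an expression with $J\ne\emptyset$, unique up to zero terms. Uniqueness shows that the generators of $\sigma_J$ are independent, and that two of the cones meet in the cone on their common generators.
\end{proof}

For each $J\ne\emptyset$ take a copy of $\R^n$ with coordinates $y_l$. Where all $y_l$ are nonzero, identify it with $(\R-0)^n$, with coordinates $x_l$, by
\begin{equation}\label{chart}
(t_1,\dots,t_n)=\sum_l\log|y_l|\,e_l^J,\qquad \sign x_l=\sign y_l .
\end{equation}
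The transition from the chart $J$ to the chart $J'$ multiplies each $y_l$ by a product of real powers of those $|y_i|$ with $e_i^J\neq e_i^{J'}$. It therefore extends to a diffeomorphism between the open sets where these $y_i$ are nonzero. Glue the charts by these diffeomorphisms. The functions $x_l$ extend continuously to all charts. Let $D'$ be the part of the glued space that lies over $D=(-1,1)^n$.

As for toric varieties, Lemma \ref{fan} implies that $D'$ is a Hausdorff manifold and that $x:D'\to D$ is proper. For the first claim, take a linear form that separates two cones and vanishes on each exactly along their common face. Its exponential extends continuously to one chart and its reciprocal to the other, each vanishing exactly off the overlap. So the graph of the gluing is closed. For the second claim, the closed unit cubes of the charts cover a dense subset of $D'$ because the cones cover $C$. Being compact, they cover all of $D'$.

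Since the boundary of $C$ is not subdivided, $x$ is a diffeomorphism over $D-\{0\}$. The fiber over $0$ is the union of the new branches $\{y_l=0\}$, $l\in J$. The group $\Gamma$ of signed permutations that preserve the numbers $\ell(e_l)$ acts smoothly on $D'$.

\subsection{The blow-up}
Let $\xi\in\fz$. Let $Y$ be a compact invariant submanifold that is locally the intersection of $n$ branches, on which the numbers $v_l(\xi)$ are all nonzero and take both signs. Treating the components of $Y$ separately, put $\ell(e_l)=v_l(\xi)$.

By Lemma \ref{nf}, after rescaling the metric, $Y$ has a neighborhood $U$ that is a flat bundle with fiber $D$ and structure group $\Gamma$, and on which (\ref{nfeq}) holds. Let $U'\to Y$ be the associated bundle with fiber $D'$. The {\em blow-up} of $M$ along $Y$ is the compact $G$-manifold
$$M'=(M-Y)\cup U',$$
and $Z'$ is the preimage of $Z$. Thus $M'-Z'=M-Z$.

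By (\ref{chart}), the $t_l$ and the $\log|y_l|$ are related by an invertible linear map. So (\ref{nfeq}) shows that $\omega$ is log symplectic on $M'$ and that $\mu$ has the form (\ref{mu}). The branch $\{y_l=0\}$ in the chart $J$ has modular weight
\begin{equation}\label{comb}
\sum_i (e_l^J)_i\,v_i ,
\end{equation}
a nonnegative combination of the old weights.

\begin{Lemma}\label{inv}
The orientation of $M-Y$ extends to $M'$. A prequantization of $M$ induces one of $M'$, and $Q(M')=Q(M)$.
\end{Lemma}

\begin{proof}
On overlaps, the coordinates $y_l$ with a given index $l$ are positive smooth multiples of one another. A partition of unity and an average over $\Gamma$ therefore give a smooth equivariant map $x':D'\to D$ such that $x_l'$ is a positive multiple of $y_l$ in each chart, and $x'=x$ outside a compact set. Applied fiberwise, $x'$ defines a smooth equivariant map $f:M'\to M$. This map commutes with $\pi$ and is the identity outside a compact part of $U'$. We compare three objects under $f$.

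{\em The tangent bundles.} Let $E$ be $\R^n$ with the standard action of $\Gamma$, and let $\Pi$ be $\R^n$ with the action that forgets the signs. The vector fields $\partial/\partial t_l$ identify $\bT D'$ with the trivial bundle $\Pi$. There is an equivariant sequence
$$0\to\bT D'\to TD'\oplus\Pi\to E\to0,$$
whose maps are $X\mapsto\big(X,(Xx_l'/x_l')_l\big)$ and $(X,c)\mapsto(Xx_l'-c_lx_l')_l$. It is exact, because the $x_l'$ are defining functions for the branches in each chart. Outside a compact set it coincides with the analogous sequence for $D$.

Choosing splittings that agree there, we get $TD'\oplus\Pi\cong x'^*TD\oplus\Pi$, by an equivariant isomorphism that is the identity outside a compact set. The flat bundle over $Y$ associated with $\Pi$ is a summand of $Y\times W$ for some complex $G$-module $W$. So we obtain an equivariant isomorphism
\begin{equation}\label{stable}
TM'\oplus W\cong f^*TM\oplus W,
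\end{equation}
equal to the identity outside a compact part of $U'$. It orients $M'$ compatibly with $M-Y$, and $f$ has degree one. It also transports $S$ to an equivariant $\Spinc$ structure $S'$ with $\det S'=f^*\det S$.

{\em The log tangent bundles.} By (\ref{nfeq}), the symplectic vector bundles $\bT U$ and $\bT U'$ are pulled back from the same bundle $\bT Y\oplus\Pi$ over $Y$. Hence $\bT M'\cong f^*\,\bT M$.

{\em The classes $[\omega]_G$.} On both $U$ and $U'$ we have
$$\Omega=\pi^*(\omega_Y+\mu_Y)+d_G\theta,\qquad \theta=\sum_lt_l\,\pi^*\alpha_l+\tfrac12\sum_{l,l'}c_{ll'}\,t_l\,dt_{l'} .$$
This is an identity of currents. Indeed $(c_{ll'})$ is skew, so in no chart is a logarithm multiplied by a pole in the same variable. Adding to $\theta$ a current pulled back from $Y$, we can replace $\omega_Y+\mu_Y$ by a smooth equivariant form $\Omega_Y$.

Let $K\subset U$ be a compact invariant tube around $Y$ such that $f$ is the identity off the preimage $K'$ of $K$ under $x$, and $f(K')\subset K$. Let $\chi$ be an invariant function supported in $U$ and equal to $1$ near $K$. Then $\Omega-d_G(\chi\theta)$ represents $[\omega]_G$ on $M$, and the same expression represents $[\omega]_G$ on $M'$. It equals $\pi^*\Omega_Y$ near $K$ and near $K'$. We can make it smooth by subtracting $d_G$ of a current supported in $M-K=M'-K'$, namely a cutoff of its Hodge primitive. The resulting form on $M'$ is the pullback by $f$ of the one on $M$. So $f^*[\omega]_G=[\omega]_G$.

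These three comparisons show that $S'$ is a prequantization. By the equivariant index theorem, the Taylor series at the identity of the character of $Q(M)$ is $\int_M e^{c_1^G(\det S)/2}\hat A_G(TM)$. By (\ref{stable}) the integrand for $M'$ is the pullback of the integrand for $M$, and $f$ has degree one. So the two characters have the same Taylor series. They are equal because $G$ is connected.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Fix $\xi=\xi_j$. Say that a point has {\em type} $(q,p)$ if it lies on $q$ branches with $v_l(\xi)<0$ and on $p$ branches with $v_l(\xi)>0$. Call it {\em mixed} if $p,q\geq1$. If there are mixed points, let $(q,p)$ be the greatest of their types in lexicographic order, and let $Y$ be the set of points of this type.

Both entries of the type are upper semicontinuous, so $Y$ is closed. Locally it is the intersection of the $p+q$ branches with $v_l(\xi)\ne0$. Blow it up. Consider a point over $Y$ in the chart $J$, where $J$ contains $j_+$ indices with $v_l(\xi)>0$ and $j_-$ indices with $v_l(\xi)<0$. By (\ref{newwt}) and (\ref{comb}), its type is at most
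$$(q-j_-,\ p-j_++j_-)$$
in each entry. Since $J\neq\emptyset$, this precedes $(q,p)$. The other points keep their types. Only finitely many types are possible in a given dimension, so after finitely many blow-ups no mixed points remain.

By (\ref{comb}), further blow-ups create no mixed points for this $\xi$. We may therefore treat $\xi_1,\xi_2,\dots$ in turn, which gives (3). Statements (1) and (2) follow from the construction and Lemma \ref{inv}.
\end{proof}

\section{Formal quantization of log symplectic manifolds}

We can now state and prove our main result.

\begin{Theorem}\label{main}
Let $M$ be a compact oriented log symplectic manifold with a prequantized Hamiltonian action of a compact connected Lie group $G$, with arbitrary modular weights.
\begin{enumerate}
\item If $G$ acts locally freely on $\mu^{-1}(0)\subset M-Z$, then $\mu^{-1}(0)/G$ is the complement of the divisor in the compact oriented prequantized log symplectic orbifold $M\red G$, and
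$$Q(M)^G=Q(M\red G).$$
\item The same equality holds with no assumption on the zero level, when the right side is defined by {\rm(\ref{singdef})}. In particular $Q(M\red G)$ is independent of all choices.
\item For any other manifold $N$ of the same kind,
$$(Q(M)\otimes Q(N))^G=Q((M\times N)\red G).$$
The formal geometric quantization of $M$ equals $Q(M)$, and so is a finite dimensional virtual $G$-module.
\end{enumerate}
\end{Theorem}

To apply Theorem \ref{PV} we need a smooth replacement for $\mu$.

\begin{Lemma}\label{tame}
Suppose that the modular weights of $M$ are coherent and that $G$ acts locally freely on the zero level $P\subset M^\circ$. For every $\delta>0$ the class $[\omega]_G$ has a smooth representative $\gamma+\psi$ such that $\psi=\mu$ near $P$, $\psi^{-1}(0)=P$, and $|\psi_{ss}-\mu_{ss}|<\delta$.
\end{Lemma}

\begin{proof}
Choose an invariant metric. For small $\kappa>0$ define
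$$\varphi=\mu+\sum_l v_l\log(\kappa/\rho_l),$$
where at each point we sum over the local branches whose distance $\rho_l$ from that point is less than $\kappa$. This map is equivariant, and $\varphi_{ss}=\mu_{ss}$.

Cover $M$ by finitely many small normal crossing charts, in each of which all branches pass through the center. By the slice theorem we may assume that the stabilizer of any point of a chart is conjugate into the stabilizer of its center. For $\kappa$ small, in each chart $\varphi$ is the sum of $\sum v_l\log\max(\rho_l,\kappa)$ and a bounded smooth map independent of $\kappa$. So $\varphi$ is continuous on $M$.

By Lemma \ref{stab}, the weights of all the branches of a chart vanish on the stabilizers of its points. Hence $\varphi^\xi(m)=\mu^\xi(m)$ for $\xi\in\fg_m$. If $\rho_l\le\kappa$ for a branch with $v_l(\xi_j)\ne0$, then by coherence both $|\varphi^{\xi_j}|$ and $|\mu^{\xi_j}|$ are at least $|v_l(\xi_j)\log\kappa|$ minus a constant. So for $\kappa$ small, $\varphi=\mu$ near $P$ and $\varphi^{-1}(0)=P$.

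Take any smooth representative $\gamma_0+\psi_0$, and put $h=\varphi-\psi_0$. By (\ref{wt}), $h(m)$ vanishes on $\fg_m$. So it defines a $G_m$-invariant covector on the orbit of $m$. Extending this covector, we find a smooth invariant $1$-form $\theta_m$ with $\theta_m(\xi_M)=h^\xi$ at $m$, for all $\xi$. This equation holds up to an error less than $\delta$ on an invariant neighborhood of the orbit.

On a fixed neighborhood of $P$ the map $h$ is smooth and the action is locally free. There we solve the equation exactly, by pairing $h$ with a connection form. Patch these forms by an invariant partition of unity, using only the exact solution on a smaller fixed neighborhood of $P$, and call the result $\theta$. Then $\gamma+\psi=\gamma_0+\psi_0-d_G\theta$ satisfies $|\psi-\varphi|<\delta$, and $\psi=\mu$ on that neighborhood. Outside it $|\varphi|$ is bounded below, so $\psi^{-1}(0)=P$ once $\delta$ is small.
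\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{model} we may assume that the modular weights are coherent.

In case (1), we first check that $G$ acts locally freely on all of $P\subset M^\circ$. Let $m\in P\cap Z$. All branches through $m$ have weight zero. Apply Lemma \ref{nf} to their intersection, near the orbit of $m$. All points of the fiber $\pi^{-1}(m)$ then lie in $P$ and have infinitesimal stabilizer $\fg_m$. Some of them lie off $Z$, so $\fg_m=0$. The description of $M\red G$ now follows from \S\ref{cohsec}.

We prove the equalities in (1) and (2) together. In case (2) let $X=M\times F$, with moment map $\mu_X=\mu+\epsilon\nu$ and $\Spinc$ structure $S_X=S\boxtimes S_F$. In case (1) let $X=M$, $\mu_X=\mu$ and $S_X=S$, and put $a'=0$. Since $F$ is a product of flag manifolds, $\ind(S_F)$ is the trivial module. So in both cases
\begin{equation}\label{det}
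\ind(S_X)=Q(M),\qquad c_1^G(\det S_X)=2[\omega]_G+c_1^G(\bT X),
\end{equation}
where $[\omega]_G$ is pulled back from $M$.

Let $B\subset\ft$ be the finite set of values of $a+\epsilon a'$. For $\beta\in B$ the form $\langle\beta,[\cdot,\cdot]\rangle$ is nondegenerate on the orthogonal complement $\fg_\beta^\perp$ of the centralizer of $\beta$. Choose $\delta$ so small that, for all $\beta\in B$, the form $\langle\zeta,[\cdot,\cdot]\rangle$ is nondegenerate on $\fg_\beta^\perp$ whenever $|\zeta-\beta_{ss}|<\delta$. Let $\psi$ be given by Lemma \ref{tame} for $X$ and this $\delta$. As $\psi=\mu_X$ near their common zero level, it remains only to verify (\ref{crit}).

Let $\beta=\psi(x)$ be a nonzero element of $\fg_x$, and let $m$ be the image of $x$ in $M$. After conjugating we may assume that $\beta\in\ft_x$. Then $\beta$ is its own projection to $\ft_x$, so (\ref{wt}) gives $\beta=a(x)+\epsilon a'(x)\in B$.

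Let $w_1,w_2,\dots$ be the weights of $\beta$ on the complex vector space $\bT_xX$. By Lemma \ref{stab}, $\tr^+(T_xX,\beta)=\sum|w_i|$. By (\ref{wt}) and (\ref{det}), the weight of $\beta$ on $\det S_X$ is $2\mu^\beta(m)+\sum w_i$. So the left side of (\ref{crit}) equals
\begin{equation}\label{final}
\langle a(x),\beta\rangle+\Big(\sum_{w_i>0}w_i-\tr^+(\fg,\beta)\Big).
\end{equation}

Consider the map $\fg_\beta^\perp\to\bT_xX$ given by the action. It commutes with $\beta$. By (\ref{kks}) it pulls the symplectic form back to $\langle\zeta,[\cdot,\cdot]\rangle$, where $\zeta=(\mu_X)_{ss}(x)$. This $\zeta$ commutes with $\beta$ and lies within $\delta$ of $\beta_{ss}$. So the pulled back form is joined to $\langle\beta,[\cdot,\cdot]\rangle$ by a segment of $\beta$-invariant symplectic forms.

The image of the map is therefore an invariant symplectic subspace, with the same weights as the tangent space at $\beta$ to the coadjoint orbit through $\beta$. These weights are the positive values of the roots on $\beta$. There are at most $d_0$ of them, and their sum is $\tr^+(\fg,\beta)$. Splitting off this subspace, we see that the second term of (\ref{final}) is nonnegative. It is positive if more than $d_0$ of the $w_i$ are positive.

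If $a(x)\neq0$, the first term of (\ref{final}) is positive, by (\ref{gen}) in case (2) and because $\beta=a(x)$ in case (1). If $a(x)=0$, we are in case (2), with $x=(m,z)$ and $\beta=\epsilon a'(x)$. The first term vanishes, and $\nu^\beta(z)=\epsilon|a'(x)|^2>0$. By Lemma \ref{aux} more than $d_0$ of the $w_i$ are positive, so the second term is positive. Thus (\ref{crit}) holds, and Theorem \ref{PV} gives (1) and (2).

For (3), apply (2) to $M\times N$. Taking $N=\mathcal O_\alpha^-$, for which $Q(N)=V_\alpha^*$, shows that $Q(M\red_\alpha G)$ is the multiplicity of $V_\alpha$ in $Q(M)$.
\end{proof}

\section{Poles of higher order and examples}

Let $x_1,x_2,\dots$ be finitely many invariant functions on the compact oriented $G$-manifold $M$, whose zero sets $Z_i$ are regular and cross normally. Let $k_i$ be positive integers. The vector fields $X$ with $Xx_i\in x_i^{k_i}C^\infty(M)$ for all $i$ are the sections of a bundle $A$. A {\em $b^k$-symplectic form} is a closed nondegenerate section $\omega$ of $\wedge^2A^*$ \cite{Sco,Sad}.

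Moment maps may now contain constant multiples of $x_i^{-j}$, $j<k_i$, as well as logarithms. Reading $x_i^{-j}$ as a multiple of the $j$-th derivative of $\log|x_i|$, we define $[\omega]_G$ as before. We define prequantizations and $Q(M)$ by Definition \ref{preq}, with $A$ in place of $\bT M$.

\begin{Theorem}\label{odd}
Let $M$ be a compact oriented $b^k$-symplectic manifold with a prequantized Hamiltonian $G$-action, and suppose that all $k_i$ are odd. Then there is a compact oriented prequantized log symplectic $G$-manifold $\hat M$ such that $Q(\hat M)=Q(M)$, and such that $\hat M-\hat Z$ is isomorphic to $M-Z$ as an oriented Hamiltonian $G$-manifold. Hence Theorem \ref{main} holds for $M$, with $M\red G=\hat M\red G$.
\end{Theorem}

\begin{proof}
We lower the orders to $1$, one at a time. Let $k=k_1\ge3$ and $x=x_1$. Choose an invariant collar $Z_1\times(-\delta,\delta)$ in which each other $x_i$ is independent of $x$ near $Z_i$. Write
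$$\omega=x^{-k}dx\wedge\alpha(x)+\gamma(x),$$
where $\alpha(x)$ and $\gamma(x)$ are smooth families of forms on $Z_1$, with poles along the other $Z_i$. Since $\omega$ is closed, the Taylor coefficients $\alpha_0,\dots,\alpha_{k-1}$ of $\alpha(x)$ are closed. Put $t=x^{1-k}/(1-k)$. As $k$ is odd, $t\to-\infty$ on both sides of $Z_1$. Integrating $x^{-k}\alpha(x)$ term by term gives
$$\omega=\gamma(0)+dt\wedge\alpha_0+d\eta,$$
where $\eta$ is a combination of $\alpha_1,\dots,\alpha_{k-1}$ with coefficients $\int x^{j-k}dx$, plus a family vanishing at $x=0$. In a metric on $A$ we have $\eta=o(|t|)$ and $d\eta=O(x)$.

Let $\theta=\chi(t/R)\,\eta$, where $\chi=1$ on $(-\infty,-2]$ and $\chi=0$ on $[-1,\infty)$. Then $d\theta\to0$ uniformly as $R\to\infty$. So for large $R$ the forms $\omega_s=\omega-s\,d\theta$, $0\le s\le1$, are nondegenerate on $A$. They have moment maps $\mu^\xi_s=\mu^\xi+s\,\theta(\xi_M)$.

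The Moser vector fields, defined by $\iota(X_s)\omega_s=\theta$, are invariant sections of $A$ over $M-Z_1$. They satisfy $|X_st|\le\text{const}\cdot|t|$, so their flow exists on $M-Z_1$ up to time $1$. It preserves the other $Z_i$ and carries $(\omega,\mu)$ to $(\omega_1,\mu_1)$.

Near $Z_1$ we have $\omega_1=\gamma(0)+dt\wedge\alpha_0$. Hence $\mu_1^\xi+t\,\alpha_0(\xi_M)$ is independent of $x$ on each side of $Z_1$. It is the sum of a function continuous across $x=0$ and constant multiples of $\log|x|$ and the $x^{-j}$. So these multiples vanish, and it is the same function on both sides.

Now give the collar the smooth structure in which $y=\sign(x)e^t$ is a coordinate, adjusting the other $x_i$ away from $Z_i$ to keep them smooth. Since $t=\log|y|$, the pair $(\omega_1,\mu_1)$ has a simple pole along $Z_1$. The bundle $A$ is unchanged, because $x^k\partial/\partial x=y\,\partial/\partial y$, and the path $\omega_s$ shows that $c_1^G(A)$ is unchanged.

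The class $[\omega]_G$ is unchanged too. Passing to $\omega_1+\mu_1$ subtracts $d_G\theta$. Subtracting further $d_G$ of a cutoff of $t\alpha_0$ leaves a current that near $Z_1$ is pulled back from $Z_1$, in either smooth structure. Finally, the two smooth structures are related by an equivariant diffeomorphism that reparametrizes the collar and is homotopic to the identity. It transports the prequantization and preserves the index.
\end{proof}

We close with three examples for $G=S^1$, whose basic character we denote by $z$.

\begin{Example}
For integers $a<b$ let $M_{a,b}$ be a $b$-symplectic sphere on whose positive and negative hemispheres $\mu$ has images $[a,\infty)$ and $[b,\infty)$. Then $Q(M_{a,b})=z^a+\dots+z^{b-1}$. Let $a,b,c,d$ be distinct, with $c<d$. The moment map of $M_{a,b}\times M_{c,d}^-$ is not proper, and the quotient of its zero level consists of four planes of infinite area. One blow-up glues these planes in pairs into two $b$-symplectic spheres. Their total quantization is
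$$\max(b,c)-\max(a,c)+\max(a,d)-\max(b,d).$$
This is the number of integers in $[a,b)\cap[c,d)$, in agreement with (\ref{func}).
\end{Example}

\begin{Example}\label{shift}
Divide $S^2$ by two parallel circles into three regions, with signs $+,-,+$ and moment images $[0,\infty)$, $\R$ and $(-\infty,0]$. Then $Q(M)$ is the trivial module. Every regular level reduces to two points of opposite signs. So no single shift of the level $0$ computes $Q(M)^G$.
\end{Example}

\begin{Example}
Let $h$ and $\vartheta$ be the height and angle on $S^2$. The form $dh\wedge d\vartheta/h$ descends to $\R\mathbb P^2$. There $M-Z$ is a single plane, and the formal quantization contains a half-line of weights, whichever orientation is chosen. So orientability cannot be dropped from Theorem \ref{main}. The form $dh\wedge d\vartheta/h^2$ on $S^2$ also has an infinite dimensional formal quantization \cite{GMW2}, so the parity condition cannot be dropped from Theorem \ref{odd}.
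\end{Example}

\end{document}
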